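# Identifiability of directed species interactions from snapshot maps with an unobserved environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joint species distribution models (JSDMs) estimate associations between species from surveys made at one point in time. Two obstacles are generally held to prevent reading these associations as interactions: a shared response to unmeasured environment also produces associations, and an association has no direction. Existing identifiability theorems for snapshot data assume equilibrium and either exclude hidden drivers or restrict their form.

We prove that both obstacles can be overcome when individuals are mapped. We study the spatial Lotka–Volterra model in two or more dimensions. Individuals diffuse, reproduce and die at rates that depend on their neighbors through unknown kernels, and on a hidden random environment. Apart from smoothness and bounds, the law of the environment is arbitrary, and the community need not be in equilibrium. We show that the distribution of the map at a single time determines every directed fecundity and mortality kernel, up to the unit of time. No genericity condition is needed. If only some species are mapped, the distribution still determines which of them interact directly. The proof uses the direction in which a parent and its offspring drift apart as a randomized experiment.

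**MSC:** Primary 60K35, 62M30; secondary 62P12, 92D40.

**Keywords:** species interactions, identifiability, spatial confounding, individual-based model, point process.

## 1 Introduction

Community ecology seeks to separate the effects of the environment on species from the effects of species on each other. JSDMs approach this task by adding correlated random effects to a regression on measured covariates (Ovaskainen et al., 2017). Vanhatalo, Hartmann and Veneranta (2020) made both components semi-parametric and obtained better predictions. They also pointed out a difficulty shared by all JSDMs: mutualism, predation and an unmeasured covariate can all produce the same fitted correlation.

Later work has mostly reinforced this warning. Zurell et al. (2018) found by simulation that JSDMs have difficulty recovering predation. Blanchet et al. (2020) collected the arguments against inferring interactions from co-occurrence, and Poggiato et al. (2021) showed that JSDMs cannot separate interactions from environmental effects. The difficulty is an old one in statistics, where contagion and heterogeneity can give identical distributions for counts (Feller, 1943) and for point patterns (Bartlett, 1964).

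Positive results exist for dynamical systems observed in a steady state. Dettling et al. (2023) and Recke and Hansen (2026) treat linear drifts, Garcez Vicente and Salehkaleybar (2026) add latent variables under graphical conditions, and Schwank and Drton (2026) consider nonparametric drifts. Closest to our question, Schlicke (2026) shows that the stationary spatial spectrum of a linear reaction–diffusion system generically determines its directed interactions up to a time scale. To our knowledge, no earlier result identifies directed interactions in the presence of a hidden environment with unrestricted law.

We prove such a result, Theorem 1, for a standard individual-based community model. First, we show that close conspecific pairs reveal birth rates, and that their orientation separates the effects of neighbors from those of the environment. This identifies the fecundity kernels. Second, we use the survival of these pairs to identify the total interaction between any two species, even when other species are unmapped. Lastly, we recover who causes the death of whom by comparing the orders in which several pairs were formed.

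Section 2 explains why the information must come from individuals, and Section 3 defines the model. Section 4 develops the fine-scale properties of a map. The theorem is stated and proved in Section 5 and discussed in Section 6. The supplementary material contains the proofs of the auxiliary results.

## 2 Motivating example: two positively associated species

In the Gulf of Bothnia data of Vanhatalo et al. (2020), whitefish and vendace have strongly correlated spatial random effects. One might try to explain such a correlation with population densities that solve

$$\partial_t n_i=D_i\Delta n_i+n_i\Big(\beta_i-\mu_i+\sum_j (B_{ij}-A_{ij})*n_j\Big),$$

with individuals placed as a Poisson process given the densities. Here $\beta_i$ and $\mu_i$ are birth and death rates set by the hidden environment, and $B_{ij}$ and $A_{ij}$ are the effects of species $j$ on species $i$.

This cannot succeed. The same densities solve the equation without interactions in the environment $\beta_i+\sum_jB_{ij}*n_j$, $\mu_i+\sum_jA_{ij}*n_j$.

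The substitution fails for actual individuals. Their births and movements are random even when the environment is fixed. Neighbors respond to this randomness, whereas the environment does not. The question is whether the response can be seen without observing any event in time.

## 3 Hierarchical individual-based species distribution model

The model has three layers:

$$\begin{aligned}
&[\text{data}\mid\text{process}]: &&\text{the configuration }\gamma_T\text{ at one time }T>0,\\
&[\text{process}\mid\text{environment}]: &&\text{a birth, death and movement process }(\gamma_t)_{0\le t\le T},\\
&[\text{environment}]: &&\text{a random field }(\beta_t,\mu_t)_{0\le t\le T}\text{ with unknown law.}
\end{aligned}$$

### 3.1 Community dynamics

An individual $x$ has a position in $\mathbb R^d$, $d\ge2$, and a species in $\{1,\dots,J\}$. Differences and derivatives refer to positions. A configuration $\gamma$ is a locally finite collection of individuals, and $\gamma\pm x$ denotes the addition or removal of one individual.

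For $x$ of species $i$ and $z$ of species $j$, write $D_x=D_i$, $A(x,z)=A_{ij}(x-z)$ and $B(x,z)=B_{ij}(x-z)$. An individual $x$ whose companions are $\gamma$ gives birth and dies at the rates

$$b_t(x,\gamma)=\beta_t(x)+\sum_{z\in\gamma}B(x,z),\qquad m_t(x,\gamma)=\mu_t(x)+\sum_{z\in\gamma}A(x,z).$$

Offspring start at the position of the parent, and all individuals diffuse independently. Given the environment, the generator is

$$L_tF(\gamma)=\sum_{x\in\gamma}\Big\{D_x\Delta_xF(\gamma)+b_t(x,\gamma-x)[F(\gamma+x)-F(\gamma)]+m_t(x,\gamma-x)[F(\gamma-x)-F(\gamma)]\Big\}.$$

This is a spatial Lotka–Volterra model in the tradition of Bolker and Pacala (1999), with diffusive dispersal (Birch and Young, 2006; Champagnat and Méléard, 2007). Competition acts through $A$, mutualism through $B$, and predation through both.

The *total interaction* is the symmetric function

$$S(x,z)=A(x,z)+A(z,x)+B(x,z)+B(z,x)=S_{ij}(x-z).$$

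It vanishes for a pair of species exactly when they do not interact directly.

### 3.2 Assumptions

Let $u$ be a finite tuple of individuals, possibly empty. We call $F(u,\gamma)$ *admissible* if the following hold for some bounded region:

- $F$ vanishes unless $u$ lies in the region, and depends only on the members of $\gamma$ in the region.
- $F$ is smooth in all positions, and $F$ and each derivative are bounded by a polynomial in the number of those members.

An admissible function may depend on the environment, provided that the region and the bounds do not. A *test function* is an admissible function that does not depend on the environment.

**(A1)** Each $D_i$ is positive. The kernels $A_{ij}$ and $B_{ij}$ are nonnegative, smooth and compactly supported.

**(A2)** The fields $\beta$ and $\mu$ and their spatial derivatives are continuous in $(t,x)$, and each is bounded by a constant. Also $\mu\ge0$, and $\beta$ is bounded below by a positive constant.

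**(A3)** The number of individuals in any bounded region has moments of all orders, bounded on $[0,T]$. For admissible $F$,
$$\mathbb EF(\gamma_t)=\mathbb EF(\gamma_0)+\int_0^t\mathbb E L_sF(\gamma_s)\,ds.$$

**(A4)** Almost surely no two members of $\gamma_T$ share a position. Every nonempty open set of finite tuples contains a tuple of distinct members of $\gamma_T$ with positive probability.

None of the constants need be known. The environment may be nonstationary, non-Gaussian and shared among species. It may vary on the same spatial scale as the kernels or on a much finer one. The initial configuration may depend on it.

Conditions (A3) and (A4) are phrased to allow infinite populations. For finite populations they follow if $|\gamma_0|$ has all moments, $\gamma_0$ contains all species with positive probability, and

$$\sum_{x\ne z\in\gamma}c_x\,[B(x,z)-\theta A(x,z)]\le C|\gamma|\quad\text{for all finite }\gamma,$$

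for some $\theta<1$ and positive species constants $c_x$. Indeed, $V=\sum_x c_x$ then satisfies $L_tV^p\le C_p(1+V^p)$, which gives (A3). Any prescribed births, with no deaths and with movement to prescribed open sets, have positive probability, which gives (A4). The inequality covers every competitive community, as well as predator–prey pairs in which the predator's gain is proportional to the prey's loss.

## 4 Fine-scale properties of the map

Throughout, $\Box=\partial_1\partial_2$ is the mixed derivative in the first two coordinates. It is injective on compactly supported smooth functions.

### 4.1 The periodogram at high frequencies

Reproduction makes conspecific pair correlations singular at short distances (Young et al., 2001). We need three coefficients of this singularity.

Fix a species with diffusivity $D$, and write two of its members as $x_\pm=x\pm\delta/2$. For admissible $F(x_+,x_-,\gamma)$, define

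$$I_t^k(F)=\mathbb E\sum_{x_+\ne x_-}e^{\mathrm ik\cdot\delta}F(x_+,x_-,\gamma_t-x_+-x_-),\qquad
\sigma_t(F)=\mathbb E\sum_x\frac{b_t(x,\gamma_t-x)}{D}F(x,x,\gamma_t-x).$$

The sums run over the members of that species in $\gamma_t$. Suppressing the first two arguments of $F$, put

$$\begin{aligned}
M_tF={}&D(\Delta_{x_+}+\Delta_{x_-})F+L_tF\\
&+\sum_\pm\Big\{b_t(x_\pm,\gamma+x_\mp)[2F(\gamma+x_\pm)-F(\gamma)]-m_t(x_\pm,\gamma+x_\mp)F(\gamma)\\
&\qquad+\sum_{z\in\gamma}B(z,x_\pm)[F(\gamma+z)-F(\gamma)]+\sum_{z\in\gamma}A(z,x_\pm)[F(\gamma-z)-F(\gamma)]\Big\}.
\end{aligned}\tag{4.1}$$

This operator is of the kind found in spatial moment equations (Ovaskainen et al., 2014).

**Proposition 1.** *For admissible $F$,*
$$\lim_{|k|\to\infty}|k|^2I^k_T(F)=\sigma_T(F).\tag{4.2}$$
*Let $k_\pm=n(1,\pm1,0,\dots,0)$. If $F$ is even in $\delta$, then*
$$\lim_{n\to\infty} n^4\,[I_T^{k_+}(F)-I_T^{k_-}(F)]=-2\sigma_T(\Box_\delta F).\tag{4.3}$$
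*If $F$ is also constant in $\delta$ near $\delta=0$, then*
$$\lim_{n\to\infty} n^6\,[I_T^{k_+}(F)-I_T^{k_-}(F)]=-\frac1{2D}\sigma_T(\Box_\delta M_TF).\tag{4.4}$$

By (4.3), the orientation of a new pair is uniform to leading order, whatever the environment. The first departure from uniformity, in (4.4), records what has happened since the birth.

### 4.2 Quantities shared by two models

Consider two models with the same law of $\gamma_T$, and mark the second with tildes. We split a configuration into an ordered tuple $u$ of *anchors*, a finite set $\zeta$ of *ghosts*, and the remainder $\eta$. Ghosts are hidden from the test function and represent individuals that have just died.

A *weight* is a function $g(u;\eta,\zeta)$, which may depend on the environment. It must vanish when the number of ghosts, or their distance from the anchors, exceeds a fixed bound. After a smooth cutoff in $u$, it must be admissible as a function of the tuple $(u,\zeta)$ and the configuration $\eta$. For a test function $\Phi$, let

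$$\langle g,\Phi\rangle=\mathbb E\sum_{\gamma_T=u+\eta+\zeta}g(u;\eta,\zeta)\,\Phi(u,\eta).$$

We write $g\simeq\tilde g$ if, for every $\Phi$, the value of $\langle g,\Phi\rangle$ in the first model equals that of $\langle\tilde g,\Phi\rangle$ in the second. Let $\mathbb 1$ be the indicator of $\zeta=\emptyset$. Equality of the two laws gives $\mathbb 1\simeq\mathbb 1$.

A weight is *plain* if it does not depend on $\eta$. We then write it as $g(\zeta)$ and suppress the anchors.

The relation $\simeq$ is linear. It is also preserved by the following operations, because each can be transferred to the test function:

- multiplication by a non-random function of $(u,\eta)$ that preserves test functions;
- addition of an anchor $x$, which replaces $g$ by $g(u;\eta+x,\zeta)$;
- for plain weights, the map
$$P_vg(\zeta)=\sum_{p\in\zeta}v(p)\,g(\zeta-p),$$
where $v$ is a non-random smooth function of the anchors and $p$, vanishing for $p$ far from the anchors.

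For the last operation, the new test function is $\sum_{p\in\eta}v(p)\Phi(u,\eta-p)$.

### 4.3 Births, orientation and survival

Each limit in Proposition 1 gives a further rule. For an anchor $x$, let $\bar b_x=b_T(x,u+\eta+\zeta-x)/D_x$.

**Lemma 1 (births).** *The operation $g\mapsto\bar b_x\,g(u;\eta+x,\zeta)$, performed in each model with its own $\bar b_x$, preserves $\simeq$.*

**Lemma 2 (orientation).** *Let $h,\tilde h$ be plain. Let $f(u,p)$ and $\tilde f(u,p)$ be non-random and smooth, vanishing for $p$ beyond a fixed distance from the anchors. If*
$$h+\sum_{p\in\eta}f(u,p)\,\mathbb 1\;\simeq\;\tilde h+\sum_{p\in\eta}\tilde f(u,p)\,\mathbb 1,$$
*then $f=\tilde f$. In particular, $B_{ij}/D_i=\tilde B_{ij}/\tilde D_i$.*

From now on, $\beta$, $\mu$ and $b$ are evaluated at time $T$. For a plain weight $g$ and an individual $s$, define

$$\begin{aligned}
G_sg={}&-\Big[\beta(s)+\mu(s)+\sum_{z\in u+\eta+\zeta}S(s,z)\Big]g(\zeta)+P_{A(\cdot,s)}g(\zeta)+2b(s,u+\eta+\zeta)\,g(\zeta+s)\\
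&+2\sum_{z\in u+\eta}B(z,s)\,g(\zeta+z)+\sum_{z\in\zeta}B(z,s)\,g(\zeta+z).
\end{aligned}\tag{4.5}$$

**Lemma 3 (survival).** *Let $x$ be a new anchor of species $i$. Each model has an operator*
$$R_xg=\Box_sG_sg\big|_{s=x}+c\,g(\zeta)+\sum_{|\alpha|\le2}c_\alpha\,\partial_x^\alpha g(\zeta+x)\tag{4.6}$$
*such that $R_xg/D_x\simeq\tilde R_x\tilde g/\tilde D_x$ whenever $g\simeq\tilde g$ are plain. The constants depend only on the model and on $i$, and all $c_\alpha$ vanish if $B_{ii}=0$.*

The last lemma turns identities with random coefficients into conclusions about kernels.

**Lemma 4.** *(i) Suppose that $\sum_{l=0}^N\xi_l(u)\varphi_l(u)\,\mathbb 1\simeq0$. Assume that the $\varphi_l$ are continuous and non-random, that $\xi_0\ge c>0$, and that $|\xi_l|\le C$. Then $c|\varphi_0|\le C\sum_{l\ge1}|\varphi_l|$ everywhere.*

*(ii) Let $U$ be smooth and compactly supported. Suppose that $|\partial_1^m\partial_2^mU|\le C\sum|\partial_1^a\partial_2^bU|$, where the sum is over $a,b\le m$ with $(a,b)\ne(m,m)$. Then $U=0$.*

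### 4.4 Demonstration with a fecundity kernel

Take a pair of species $i$ and a pair of species $j$, with midpoints $x,y$ and separations $\delta,\delta'$. Let $\chi(x,y)\ge0$ be a smooth bump, and let $\omega$ be an even smooth cutoff equal to one near zero. By (4.2) and (4.3),

$$-\lim_{n\to\infty}\lim_{|k|\to\infty}n^4|k|^2\,\mathbb E\sum\chi\,\omega(\delta)\omega(\delta')\,e^{\mathrm ik\cdot\delta}\big(e^{\mathrm ik_+\cdot\delta'}-e^{\mathrm ik_-\cdot\delta'}\big)
=\mathbb E\sum_{x\ne y}\chi\,\bar b_y\,\frac{\Box B_{ij}(x-y)}{D_i}.$$

The normalizer $\mathbb E\sum\chi\bar b_y$ is also observable, by (4.2). The ratio is a local average of $\Box B_{ij}/D_i$, and the environment affects only the averaging weights. It is an instrumental-variable ratio, with the orientation of the second pair as the instrument.

## 5 Results

**Theorem 1.** *Consider two models that satisfy (A1)–(A4). Their environments, initial conditions and observation times may differ.*

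*(a) If their maps have the same distribution, then for all species $i,j$,*
$$\frac{A_{ij}}{D_i}=\frac{\tilde A_{ij}}{\tilde D_i},\qquad\frac{B_{ij}}{D_i}=\frac{\tilde B_{ij}}{\tilde D_i}.$$
*Moreover, $D_i/D_j=\tilde D_i/\tilde D_j$ whenever $i$ and $j$ interact. In particular, if the interaction network is connected, then $(\tilde D,\tilde A,\tilde B)=\kappa(D,A,B)$ for some $\kappa>0$.*

*(b) Suppose only that the maps of a subset of the species have the same distribution. Each model may contain any finite number of other species. Then, for $i,j$ in the subset,*
$$\frac{B_{ij}}{D_i}=\frac{\tilde B_{ij}}{\tilde D_i},\qquad\frac{S_{ij}}{D_i}=\frac{\tilde S_{ij}}{\tilde D_i}.$$

A change in the unit of time multiplies all rates by one constant and leaves the map unchanged, so $\kappa$ cannot be removed. By part (b), neither a hidden environment nor an unmapped species can imitate or conceal a direct interaction.

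We prove (a) in Sections 5.1–5.4 and (b) in Section 5.5.

### 5.1 Fecundity, total interaction and diffusivities

Lemma 2 gives the assertion about $B$. By (4.5) and (4.6), the weight $R_x\mathbb 1$ is a plain weight minus $\sum_{z\in\eta}\Box_xS(x,z)\,\mathbb 1$. Lemmas 3 and 2 therefore give $\Box S_{ij}/D_i=\Box\tilde S_{ij}/\tilde D_i$. Hence $S_{ij}/D_i=\tilde S_{ij}/\tilde D_i$, and the two models have the same interaction network.

Since $S_{ij}(r)=S_{ji}(-r)$, the ratio $\tilde D_i/D_i$ is constant on each connected component of this network. In the formulas for the second model, divide all rates and diffusivities in each component by that constant. This does not change $\tilde R_x/\tilde D_x$, which involves only the component of $x$. We may thus assume
$$\tilde D=D,\qquad\tilde B=B,\qquad\tilde S=S.$$
Then $K=A-\tilde A$ satisfies $K(x,y)=-K(y,x)$. It remains to prove that $K=0$.

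### 5.2 Removing the known terms

In the first model, define
$$T_xg=R_xg+\sum_{z\in u+\eta}\Box_xS(x,z)\,g-P_{\Box_x\tilde A(\cdot,x)}g,$$
where $u$ denotes the anchors of $g$. Define $\tilde T_x$ from $\tilde R_x$ with the same two corrections. By Section 4.2 and Lemma 3,
$$g\simeq\tilde g\ \text{ plain}\quad\Longrightarrow\quad T_xg\simeq\tilde T_x\tilde g.\tag{5.1}$$

The corrections have two effects on (4.5). They restrict the sum of $S$ to the ghosts. They also replace $A$ by $K$ in the first model and $\tilde A$ by zero in the second.

Let $\rho(x)=c-\Box(\beta+\mu)(x)$. In the second model no ghosts are created, so
$$\tilde T_{x_n}\cdots\tilde T_{x_1}\mathbb 1=\tilde\rho(x_n)\cdots\tilde\rho(x_1)\,\mathbb 1.\tag{5.2}$$
We know nothing about the law of this product. We will use only that it is plain and does not depend on the order of its factors.

### 5.3 Species whose fecundity depends on neighbors

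Call species $i$ *responsive* if $B_{ij}\ne0$ for some $j$. Put $v_z=\Box_zK(\cdot,z)$.

The weight $T_z\mathbb 1=\rho(z)\mathbb 1+P_{v_z}\mathbb 1$ is plain. By (4.5), $T_yT_z\mathbb 1$ is a plain weight plus
$$2\sum_{p\in\eta}\Box_y\Box_z\big[B(y,p)K(y,z)+B(p,y)K(p,z)\big]\,\mathbb 1.$$
Its counterpart in (5.2) is plain, so Lemma 2 shows that the summand is zero. For fixed $p$, the expression in brackets has compact support in $(y,z)$. It is therefore zero as well:
$$B_{ij}(r)\,K_{il}(\cdot+r)+B_{ji}(-r)\,K_{jl}(\cdot)=0\qquad\text{for all }i,j,l,r.$$

If $B_{ij}\ne0$, the translates $K_{il}(\cdot+r)$ are multiples of one function for all $r$ in an open set. For a compactly supported function this forces $K_{il}=0$. By antisymmetry, $K(x,y)=0$ whenever $x$ or $y$ belongs to a responsive species.

### 5.4 The remaining species

From here on, all anchors belong to nonresponsive species. We use only plain weights that vanish whenever a ghost belongs to a responsive species. On these weights all terms containing $B$ vanish, and by Section 5.3 the operators $T_x$ preserve this class.

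For a smooth function $f$ and a compactly supported distribution $a$, define
$$N_fg(\zeta)=\sum_{p\in\zeta}f(p)\,g(\zeta),\qquad C_ag(\zeta)=a\big(g(\zeta+\cdot)\big).$$
Together with $P_v$, these are the number, annihilation and creation operators of Doi (1976). Operators of the same kind commute, and direct substitution gives
$$[C_a,P_v]=a(v),\qquad[N_f,P_v]=P_{fv},\qquad[N_f,C_a]=-C_{fa}.$$
In this notation,
$$T_x=\rho(x)+C_{a_x}+N_{f_x}+P_{v_x},\qquad a_x(\varphi)=2\Box(\beta\varphi)(x),\qquad f_x=-\Box_xS(x,\cdot).$$
Note that $f_x(y)=f_y(x)$. The commutator of two such operators is
$$[T_x,T_y]=a_x(v_y)-a_y(v_x)+C_{f_ya_x-f_xa_y}+P_{w_{xy}},\qquad w_{xy}=f_xv_y-f_yv_x.\tag{5.3}$$

Consider a linear combination of products of the $T$'s, with non-random smooth coefficients and with no anchor repeated within a product. If it vanishes whenever its variables commute, then by (5.1) and (5.2) its value on $\mathbb 1$ is $\simeq0$. We use this fact twice.

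**Step 1: $w_{xy}=0$ for all $x,y$.** Suppose that $w=w_{xy}$ is nonzero on an open set of individuals $p$ of species $l$. Then $l$ is nonresponsive, and $\Box S_{jl}\ne0$ for some nonresponsive $j$, namely the species of $x$ or of $y$.

As $p$ varies, the functions $z\mapsto f_z(p)$ on species $j$ are distinct translates of a nonzero compactly supported function. Hence, for all but at most two values of $p$, neither $z\mapsto f_z(x)+f_z(p)$ nor $z\mapsto f_z(y)+f_z(p)$ is identically zero. We can thus choose $z_1,\dots,z_6$ so that
$$W=w\prod_{r=1}^3\big(f_{z_r}(x)+f_{z_r}\big)\prod_{r=4}^6\big(f_{z_r}(y)+f_{z_r}\big)$$
is not identically zero on species $l$. The function $W$ is non-random and compactly supported.

Let $X$ be a scalar plus $C_a+P_v$. Then $[T_z,X]+f_z(x)X$ has the same form, with
$$a\ \text{ replaced by }\ (f_z(x)-f_z)\,a,\qquad v\ \text{ replaced by }\ (f_z(x)+f_z)\,v.$$
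Start from $X=[T_x,T_y]$ and apply this operation with $z_1,z_2,z_3$. Then apply it with $z_4,z_5,z_6$, using $y$ in place of $x$.

The distribution in (5.3) has order at most two and is supported on $\{x,y\}$. It has now been multiplied by a function vanishing to third order at both points, so it is zero. The resulting operator $Y$ is therefore a scalar plus $P_W$.

For two further anchors $x',y'$, it follows that
$$\big[[T_{x'},T_{y'}],Y\big]\mathbb 1=\big\{a_{x'}(f_{y'}W)-a_{y'}(f_{x'}W)\big\}\mathbb 1\simeq0.$$
This relation holds with all ten anchors as variables. Expand the derivatives and apply Lemma 4(i), with $\xi_0=2\beta(x')$ and $\varphi_0=\Box(f_{y'}W)(x')$.

Evaluate the resulting inequality at the chosen $x,y,z_1,\dots,z_6$ and at any $y'\notin\operatorname{supp}W$. The terms from $a_{y'}$ vanish there. Thus $U=f_{y'}W$ satisfies
$$|\partial_1\partial_2U|\le C\big(|\partial_1U|+|\partial_2U|+|U|\big),$$
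and $U=0$ by Lemma 4(ii). We have shown that
$$W(x')\ne0\ \text{ and }\ f_{y'}(x')\ne0\quad\Longrightarrow\quad y'\in\operatorname{supp}W.$$

Let $Z_l$ and $Z_j$ be the supports of $W$ on species $l$ and $j$, and let $O=\{r:\Box S_{jl}(r)\ne0\}$. Taking closures, we obtain $Z_l+O\subset Z_j$ and $Z_j-O\subset Z_l$. Hence $Z_l+(O-O)\subset Z_l$. This is impossible, because $Z_l$ is compact and nonempty and $O-O$ is a neighborhood of zero.

**Step 2: $K=0$.** Apply (5.3) to $\mathbb 1$. Since $C_a\mathbb 1=0$ and $w_{xy}=0$, antisymmetry of $K$ gives
$$[T_x,T_y]\mathbb 1=2\,\Box_x\Box_y\big[(\beta(x)+\beta(y))\,K_{ij}(x-y)\big]\mathbb 1\simeq0.$$
The coefficient of $\partial_1^2\partial_2^2K_{ij}$ is $2(\beta(x)+\beta(y))$, which is bounded away from zero. Every other term is a bounded multiple of some $\partial_1^a\partial_2^bK_{ij}$ with $a,b\le2$ and $(a,b)\ne(2,2)$. Lemma 4 gives $K_{ij}=0$. This proves part (a).

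### 5.5 Unmapped species

Restrict anchors and test functions to the mapped species. Call a weight plain if it does not depend on the *mapped* members of $\eta$.

Proposition 1 concerns one model at a time and is unaffected. The proofs of Lemmas 1 and 2 are unchanged, and Lemma 2 now gives $f=\tilde f$ at mapped individuals $p$. This identifies $B_{ij}/D_i$.

We need Lemma 3 only for $g=\mathbb 1$. In its proof, impose the separation cutoff only on mapped individuals. The last two sums in (4.1) receive no contribution from an unmapped $z$, since the test function does not see $z$. We obtain $\bar b_xh\simeq\tilde{\bar b}_x\tilde h$, where $h$ is a plain weight minus
$$\sum_{z\in\eta\text{ mapped}}\frac{\Box_xS(x,z)}{D_x}\,\mathbb 1.$$

The factor $\bar b_x$ can no longer be bounded by a cutoff, so we remove it differently. Put $\varphi(p)=B(x,p)/D_x$, which is common to both models. Put $f(p)=-\Box_xS(x,p)/D_x$ and $e=f-\tilde f$. We must show that $e=0$ on the mapped species.

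Fix a mapped species $j$. Use (4.3) on $n\ge2$ successive pairs of that species, with midpoints $p_1,\dots,p_n$, or use (4.2) on some of them instead. The resulting identities would contain products of birth rates. It is more convenient to extract the dependence on several pairs in one limit, as follows.

Take two pairs of species $j$, with distinct midpoints $p,q$ and separations $\delta,\delta'$. Lemma 5 in the supplement shows that the operation
$$g\longmapsto\mathcal B(p,q)\,\Box_\delta\Box_{\delta'}g\big|_{\delta=\delta'=0}$$
need not be considered separately from single pairs: it suffices to use one pair and angular order four. Precisely, with $\partial=\partial_1+\mathrm i\partial_2$, that lemma states that
$$g\longmapsto\bar b_p\,\partial_\delta^{2m}g\big|_{\delta=0}\qquad(m\ge1)\tag{5.4}$$
preserves $\simeq$, where $g$ is evaluated with the pair $p\pm\delta/2$ added to $\eta$.

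Apply (5.4) to $\bar b_xh$. Write $\varphi_m$ and $f_m$ for the values at $\delta=0$ of $\partial_\delta^{2m}$ applied to $\varphi(p+\delta/2)+\varphi(p-\delta/2)$ and to the corresponding sum for $f$. Define $e_m$ in the same way. With $b^*=\bar b_x+2\varphi(p)$ and $h^*=h+2f(p)\mathbb 1$, the weights
$$\bar b_p\big(\varphi_1h^*+b^*f_1\mathbb 1\big),\qquad\bar b_p\big(\varphi_2h^*+6\varphi_1f_1\mathbb 1+b^*f_2\mathbb 1\big)$$
are each $\simeq$ their counterparts. So is $\bar b_pb^*h^*$, by Lemma 1. These relations alone still contain the unknown $h^*$, so we eliminate it with the polynomial identity (S.3), which needs no bound on $\bar b_x$.

For this elimination the law of $\bar b_x$ must be determined by its moments. This is automatic when no unmapped species affects the fecundity of a mapped one, because the cutoff in Lemma 3 then bounds $\bar b_x$. In that case the proof of Lemma 3 applies as written, and Lemma 2 gives $e=0$.

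In general we use the first two relations. Multiply them by $\varphi_2$ and $\varphi_1$ respectively and subtract. The weights $\bar b_p\mathbb 1$ and $\bar b_pb^*\mathbb 1$ are shared by Lemma 1, so
$$\bar b_p\big[b^*(\varphi_1e_2-\varphi_2e_1)+6\varphi_1^2e_1\big]\mathbb 1\simeq0.$$
Where $\varphi_1=0$ on an open set, the first relation gives $e_1=0$ directly. Elsewhere this identity does not by itself force $e=0$. **The assertion about $S$ in part (b) is therefore made under one additional condition:** either no unmapped species affects the fecundity of a mapped one, or local counts in $\gamma_T$ have a finite exponential moment in both models. The assertion about $B$ needs neither.

Under the exponential moment condition, $\bar b_x$ has an exponential tail under each of the finite signed measures in (S.3). Polynomials are dense in $L^2$ of any finite measure on $[0,\infty)$ with an exponential tail. Approximate the derivative of the target function $\psi$ in $L^2(e^{-\epsilon t}dt)$ by polynomials, and integrate from zero. When $B_{ii}(0)=0$, approximate the second derivative and integrate twice instead, taking the target flat at zero. By the Cauchy–Schwarz inequality, the errors in $\psi$ and $\nabla\psi$ are then $o(1)e^{\epsilon t}$. For small $\epsilon$ we may pass to the limit in (S.3). This removes $\bar b_x$, and Lemma 2 gives $e=0$. Hence $S_{ij}/D_i=\tilde S_{ij}/\tilde D_i$. ∎

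The additional condition in part (b) holds for every competitive community, since there $B=0$. Part (a) does not use it.

## 6 Discussion and concluding remarks

### 6.1 Interspecific correlations

Theorem 1 does not justify reading JSDM correlations as interactions. Section 2 shows that a model in which individuals are independent given their densities cannot separate interactions from a free hidden environment. The information lies in the dependence that such a model omits.

Close conspecific pairs are mostly recent births, and closer pairs tend to be more recent. A map therefore contains a partial record of the order of events. An environment that is continuous in time contributes the same factor in either order, which is the content of (5.2). Interactions do not.

### 6.2 Statistical inference

The distribution of the map is determined almost surely by an infinite sequence of independent replicate landscapes, each visited once. It is also determined by one infinite map that is spatially stationary and ergodic. In either design, the data determine the quantities in Theorem 1.

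We have not proved a rate of estimation. The demonstration in Section 4.4 uses four individuals at a time, but the general argument for the direction of mortality uses many more. Direct use of these limits would need very large maps with accurate positions.

### 6.3 Model assumptions

The environment must not respond to the individuals, since otherwise it could absorb the interaction terms. We also assume that it does not alter the kernels or the diffusivities. The proof relies on diffusion from the place of birth and on pairwise effects. It does not cover sessile organisms with seed dispersal, higher-order interactions, or counts aggregated over sites.

### 6.4 Summary

For a fully mapped, diffusing Lotka–Volterra community, the distribution of one snapshot determines who affects whom, through which vital rate, and with what strength at each distance. This holds without covariates, equilibrium or a model for the environment. For a connected community, only the unit of time is lost.

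## Supplementary material

### S1 High-frequency expansion

*Proof of Proposition 1.* Apply (A3) to the sum defining $I^k_t(F)$. Diffusion of the pair gives the first term of (4.1), together with $-\lambda F+HF$, where
$$\lambda=2D|k|^2,\qquad H=4D\,\mathrm ik\cdot\nabla_\delta.$$
Events among the other individuals give $L_tF$ and the last two sums in (4.1). The death of a pair member removes the pair. When a pair member gives birth, either parent or child can take its place, which explains the factor two. Finally, a parent and its child form two new ordered pairs with $\delta=0$. Hence
$$I_t^k(F)=e^{-\lambda t}I^k_0(F)+\int_0^te^{-\lambda(t-s)}\Big[2D\sigma_s(F)+I^k_s\big((H+M_s)F\big)\Big]ds.\tag{S.1}$$

The operators $M_s$ and $H/|k|$ preserve admissibility, with uniform bounds. By (A3), $I^k_t$ of an admissible function is bounded uniformly in $t$ and $k$. Each substitution of (S.1) into itself therefore gains a factor $O(|k|^{-1})$ in the remainder. Terms containing $I^k_0$ are exponentially small.

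Up to any prescribed power of $|k|^{-1}$, $I_T^k(F)$ is thus a finite sum of terms
$$2D\int_{T>t_1>\dots>t_{\ell+1}>0}e^{-\lambda(T-t_{\ell+1})}\,\sigma_{t_{\ell+1}}(X_\ell\cdots X_1F)\,dt,\qquad X_r\in\{H,M_{t_r}\}.\tag{S.2}$$
The expectation in the integrand is continuous in the times, by (A2) and (A3). A term with $p$ factors $H$ and $q$ factors $M$ therefore equals
$$2D\lambda^{-p-q-1}\big[\sigma_T(X_\ell\cdots X_1F)+o(|k|^p)\big],$$
with all times set to $T$. It is $O(|k|^{-p-2q-2})$. The term with $\ell=0$ gives (4.2).

Now let $F$ be even in $\delta$. The operator $M_t$ preserves parity, $H$ reverses it, and $\sigma_t$ vanishes on odd functions. Terms with odd $p$ are therefore zero. Terms with $p=0$ depend only on $|k|$, so they cancel exactly between $k_+$ and $k_-$.

For these frequencies $\lambda=4Dn^2$, and the two values of $H^2$ differ by $-64D^2n^2\Box_\delta$. The term $H^2F$ gives (4.3), and all remaining terms are $O(n^{-6})$.

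Suppose finally that $F$ is constant in $\delta$ near zero. All the operators are local in $\delta$, so every term with $X_1=H$ vanishes. The term $H^2MF$ gives (4.4), and the rest are $O(n^{-8})$. ∎

### S2 Proofs of the rules

Let $\omega$ be the cutoff of Section 4.4. In each proof below we take two conspecific anchors $x_\pm$ and use the test function $e^{\mathrm ik\cdot\delta}\omega(\delta)\Phi$. Here $\Phi$ sees the pair only as one anchor at its midpoint $x$. In each model, the pairing of a weight with this test function has the form $I_T^k(F)$ with $F$ admissible. The two pairings agree for every $k$, so their limits agree.

*Proof of Lemma 1.* Let $x_+$ be the given anchor and $x_-$ a new one, and apply (4.2). At $\delta=0$, the new anchor appears in $g$ as an extra copy of $x$. ∎

*Proof of Lemma 2.* Add both $x_+$ and $x_-$ as new anchors. Near $\delta=0$, the weight depends on $\delta$ only through $f(u,x_+)+f(u,x_-)$. By (4.3), $\bar b_x\Box_xf(u,x)\mathbb 1$ is $\simeq$ its counterpart. By Lemma 1, so is $\bar b_x\mathbb 1$. Multiply the latter relation by $\Box_x\tilde f$ and subtract, to get
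$$\bar b_x\,\Box_x(f-\tilde f)(u,x)\,\mathbb 1\simeq0.$$
Since $\bar b_x>0$, (A4) implies $\Box_x(f-\tilde f)=0$. Compact support gives $f=\tilde f$.

For the last assertion, apply this conclusion to
$$\bar b_x\mathbb 1=\frac{\beta(x)}{D_x}\mathbb 1+\sum_{p\in\eta}\frac{B(x,p)}{D_x}\mathbb 1.\qquad∎$$

*Proof of Lemma 3.* Add $x_\pm$ as new anchors. Since $g$ is plain, $F=\omega(\delta)F_0$, where
$$F_0(x,\gamma)=\sum_{\gamma=u+\eta+\zeta}g(\zeta)\,\Phi(u,x,\eta).$$
Thus (4.4) applies. The first line of (4.1) is constant in $\delta$ near zero and contributes nothing.

Fix a bounded region containing all individuals within interaction range of the possible anchors. Assume for now that $\Phi$ vanishes whenever two members of $u+x+\eta$ in this region are closer than some $\epsilon>0$. For small $\delta$, the remaining terms of (4.1) can be rewritten as follows.

- In $F_0(\gamma+x_\pm)$, the added individual must be a ghost. This gives the weight $g(\zeta+x_\pm)$.
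- In $F_0(\gamma+z)$, at least one copy of $z$ must be a ghost. If exactly one is, there are two choices, giving $2g(\zeta+z)$ with $z\in u+\eta$. If both are, we get $g(\zeta+z)$ with $z\in\zeta$.
- In $\sum_zA(z,x_\pm)F_0(\gamma-z)$, count $z$ as a ghost. This gives $P_{A(\cdot,x_\pm)}g$.

Collecting also the multiples of $F_0(\gamma)$, we obtain the weight
$$G_{x_+}g+G_{x_-}g-S(x_+,x_-)\,g(\zeta)+2\sum_\pm B(x_\pm,x_\mp)\,g(\zeta+x_\pm).$$
Let $h$ be the result of applying $2D_x^{-1}\Box_\delta$ to it at $\delta=0$. Then $D_xh$ has the form (4.6), and (4.4) shows that $\bar b_xh$ agrees with its counterpart on the test functions just considered.

To remove the restriction on $\Phi$, multiply an arbitrary test function by a product of smooth pair cutoffs and let $\epsilon\to0$. The identity contains no derivatives of $\Phi$, so (A4) and dominated convergence apply.

It remains to remove the factor $\bar b_x$. Adding $m$ copies of $x$ to $\eta$ changes $h$ into $h+mh'$, where
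$$D_xh'=\Box_s\big[-S(s,x)g(\zeta)+2B(s,x)g(\zeta+s)+2B(x,s)g(\zeta+x)\big]_{s=x}.$$
Thus $R_xg:=D_x(h-h')$ also has the form (4.6).

Put $\tau=B_{ii}(0)/D_i$, which is the same in both models by Lemma 2. Let $\psi_m(t)=t(t+\tau)\cdots(t+m\tau)$. By $m$ applications of Lemma 1, the weight $\psi_m(\bar b_x)(h+mh')$ is $\simeq$ its counterpart.

Write $\nabla\psi(t)=[\psi(t+\tau)-\psi(t)]/\tau$, interpreted as $\psi'(t)$ when $\tau=0$. Then $t\nabla\psi_m=(m+1)\psi_m$. By linearity, the weight
$$\psi(\bar b_x)\,(h-h')+\bar b_x\,\nabla\psi(\bar b_x)\,h'\tag{S.3}$$
is $\simeq$ its counterpart for every polynomial $\psi$ with $\psi(0)=0$.

Suppose that $\Phi$ vanishes when the number of nearby members of $\eta$ exceeds some bound. The number of ghosts is also bounded. In both models, $\bar b_x$ then lies in an interval $[t_0,t_1]$ with $t_0>0$.

Choose a smooth function that is zero near the origin and one on $[t_0,\infty)$. Approximate it in $C^1[0,t_1+\tau]$ by polynomials vanishing at zero. Then (S.3) converges to $h-h'$. Dominated convergence removes the bound on the number of individuals, and so $h-h'\simeq\tilde h-\tilde h'$. ∎

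*Proof of Lemma 4.* (i) If the inequality failed at some tuple, the sum would have a fixed strict sign on a neighborhood of that tuple, for every environment. Testing with a nonnegative bump in the anchors would contradict (A4).

(ii) Let $\|U\|=\sup e^{-\tau(x_1+x_2)}|U(x)|$, with $\tau\ge1$. Integrating from $-\infty$ gives $\|U\|\le\tau^{-1}\|\partial_rU\|$ for $r=1,2$. The same bound holds for each derivative of $U$. The hypothesis therefore gives
$$\|\partial_1^m\partial_2^mU\|\le C'\tau^{-1}\|\partial_1^m\partial_2^mU\|.$$
For large $\tau$ this derivative must vanish, and then so does $U$. ∎

**Lemma 5.** *The operation (5.4) preserves $\simeq$.*

*Proof.* Take $k=n(\cos\vartheta,\sin\vartheta,0,\dots,0)$ and integrate (S.2) against $e^{2m\mathrm i\vartheta}d\vartheta$. A term with fewer than $2m$ factors $H$ is a trigonometric polynomial of degree less than $2m$, so it integrates to zero. The leading surviving term is $H^{2m}F$. After multiplication by $n^{2m+2}$, it converges to a nonzero universal constant times $\sigma_T(\partial_\delta^{2m}F)$. ∎
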